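\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\title[A spectral Huber theorem]{Huber's theorem under a sharp spectral bound on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a complete conformal metric on a domain $\Om$ of a Riemannian manifold $M^n$, $n\geq3$. We prove that $M\setminus\Om$ is discrete if $-\ga\De_g+Ric_g$ is nonnegative near $\p\Om$ for some $\ga<\frac4{n-1}$. This range of $\ga$ is optimal. As a consequence, the hypothesis $Ric_g\in L^{n/2}$ in the Huber theorem of Chen and Li can be weakened to $(Ric_g-tR_gg)^-\in L^{n/2,q}$ for some $0<t<\frac1n$ and $q<\infty$. The ranges of $t$ and $q$ are also optimal.
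\end{abstract}

\maketitle

\section{Introduction}

Huber \cite{Hu} proved that if the Gauss curvature $K_g$ of a complete surface has integrable negative part, then the surface is conformally a closed surface with finitely many punctures. This theorem has a spectral form, which grew out of the study of minimal surfaces of finite index \cite{FC}. The optimal version is due to Castillon \cite{Cas} and B\'erard--Castillon \cite{BC}.

\begin{thm}[Castillon, B\'erard--Castillon]\label{t:cas}
Let $(\Sigma,g)$ be a complete orientable surface. If $-\ga\De_g+K_g$ has finite index for some $\ga\in(0,4)$, then $\Sigma$ is conformally a closed surface with finitely many punctures.
\end{thm}

In dimension $n\geq3$ even flatness does not give such a compactification, as $\mathbb{T}^{n-1}\times\R$ shows. One therefore usually starts from a complete conformal metric $g$ on a domain $\Om$ of a manifold $(M,g_0)$, and asks which curvature conditions force $M\setminus\Om$ to be discrete. Chang, Qing and Yang \cite{CQY} treated domains of $\Sp^4$ by means of the $Q$-curvature. Carron and Herzlich \cite{CH} assumed $Ric_g\in L^{\frac n2}$ together with a bound on the volume growth, and Carron \cite{Car} replaced the latter by a higher integrability of $Ric_g^-$. Chen and Li \cite{CL} removed these additional assumptions.

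\begin{thm}[Chen--Li]\label{t:cl}
Let $n\geq 3$ and let $g$ be a complete conformal metric on a domain $\Om$ of $(M^n,g_0)$. If $Ric_g\in L^{\frac n2}(\Om,g)$, then $M\setminus\Om$ is discrete.
\end{thm}

Unlike the two-dimensional results, Theorem \ref{t:cl} bounds the curvature from both sides. Ma and Qing \cite{MQ} obtained finiteness for domains of $\Sp^n$ when $Ric_g\geq0$ outside a compact set, and also when $Ric_g^-\in L^1\cap L^\infty$ and $R_g$, $\n R_g$ are bounded. On the other hand, they showed by an example that $Ric_g^-\in L^{\frac n2}$ is not sufficient.

In this paper we show that it is the spectral form of Huber's theorem which carries over to all dimensions, and that it contains Theorem \ref{t:cl}. Let $\la_g(x)$ be the lowest eigenvalue of $Ric_g$ at $x$. An operator $-\ga\De_g+V$ is \emph{nonnegative} on an open set $W\subset\Om$ if
$$
\int_W(\ga|\n\varphi|_g^2+V\varphi^2)\,dV_g\geq0\qquad\text{for all }\varphi\in C_c^\infty(W).
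$$
We say that it is \emph{nonnegative near $\p\Om$} if every point of $\p\Om$ has a neighborhood $U$ in $M$ such that the operator is nonnegative on $U\cap\Om$. An operator of finite index has this property. Indeed, it is nonnegative outside a compact subset of $\Om$, since otherwise its form would be negative on infinitely many functions with disjoint supports. Our main result is the following.

\begin{thm}\label{main}
Let $\Om$ be a domain in a connected Riemannian manifold $(M^n,g_0)$, $n\geq3$, and let $g$ be a complete metric on $\Om$ conformal to $g_0$. Suppose that $-\ga\De_g+\la_g$ is nonnegative near $\p\Om$ for some
$$
\ga<\frac4{n-1}.
$$
Then $M\setminus\Om$ is discrete.

In particular, if $M$ is closed and $-\ga\De_g+\la_g$ has finite index for some $\ga<\frac4{n-1}$, then $M\setminus\Om$ is finite.
\end{thm}

The constant is optimal for every $(M,g_0)$: when $\ga=\frac4{n-1}$, every relatively compact smooth domain carries such a metric (Example \ref{e:hyp}). For $n=2$ it becomes the constant of Theorem \ref{t:cas}. No upper curvature bound and no volume bound is assumed, and $g_0$ need not be conformally flat. Cylindrical ends are allowed, and so are certain conical ends for which even $Ric_g^-$ is not in $L^{\frac n2}$ (Example \ref{e:cone}).

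In terms of curvature integrals, we obtain the next result. Here $L^{\frac n2,q}$ is the Lorentz space. It equals $L^{\frac n2}$ for $q=\frac n2$ and grows with $q$.

\begin{cor}\label{integral}
Let $g$ be a complete conformal metric on a domain $\Om$ of a connected manifold $(M^n,g_0)$, $n\geq3$. Suppose that
\begin{equation}\label{pinch}
(\la_g-tR_g)^-\in L^{\frac n2,q}(\Om,g)\quad\text{for some }0<t<\tfrac1n\text{ and }0<q<\infty.
\end{equation}
Then $M\setminus\Om$ is discrete. More generally, there is $\ep(n,t)>0$ such that \eqref{pinch} can be replaced by the assumption that each point of $\p\Om$ has a neighborhood $U$ with $\|(\la_g-tR_g)^-\|_{L^{n/2,\infty}(U\cap\Om,g)}\leq\ep(n,t)$.
\end{cor}

Since $|\la_g-tR_g|\leq C|Ric_g|$, Theorem \ref{t:cl} is a special case. Condition \eqref{pinch} is no longer sufficient when $t\leq0$, when $t\geq\frac1n$, or when $q=\infty$ (Examples \ref{e:hyp} and \ref{e:neck}).

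The proof in \cite{CL} blows up $g$ at a limit point of $M\setminus\Om$. The limit is Ricci flat, and it determines the position of the singular point. We borrow the idea that a blow-up limit should determine its singular points. However, our hypothesis gives no local rigidity, so the limit has to be taken on all of $\R^n$, across the singular set. For this reason we first prove that the singular set is negligible. This step uses only the scalar curvature.

\begin{thm}\label{capacity}
Let $g$ be a complete conformal metric on a domain $\Om$ of a connected manifold $(M^n,g_0)$, $n\geq3$. If $-\kappa\De_g+R_g$ is nonnegative near $\p\Om$ for some $\kappa<\frac{4n}{n-1}$, then $M\setminus\Om$ has zero capacity.
\end{thm}

For domains of $\Sp^n$ with $R_g\geq0$ this goes back to Schoen and Yau \cite{SY}. We compare the resolvent of the Dirac operator of a background metric with the resolvents of complete truncations of $g$. The constant $\frac{4n}{n-1}$ comes from the Lichnerowicz formula and the refined Kato inequality, as in the estimates of the bottom of the spectrum in \cite{Da,WZ}. The argument takes place in a ball, so $M$ need not be spin.

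In the second step we write $g=\rho^{-2}g_0$ and show that $\rho$ is an $A_2$ weight (for Muckenhoupt weights under integral curvature bounds, see \cite{ACT}). We then prove that a blow-up limit with two singular points $a$, $b$ is the cylinder $\rho_\infty=c|x-a||x-b|$. Hence no limit has three singular points, and every point of $M\setminus\Om$ is enclosed by small spheres contained in $\Om$.

In the last step we count ends. The constant $\frac4{n-1}$ is also the threshold in the spectral splitting theorem \cite{APX,CMMR}, and Hong and Wang \cite{HW} used weighted minimizing lines to prove finiteness of ends under a spectral Ricci bound at infinity. This step is a local form of that type of argument, combined with an idea of Cai \cite{Cai}, and we include the proof.

Section \ref{s:pre} collects the formulas and tools we need. Theorem \ref{capacity} is proved in Section \ref{s:cap}, and the blow-up analysis is carried out in Section \ref{s:blow}. Section \ref{s:proof} contains the proofs of Theorem \ref{main} and Corollary \ref{integral}, followed by the examples.

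\section{Preliminaries}\label{s:pre}

\subsection{Notations}
All metrics are smooth, $n\geq3$, and $\De=\operatorname{div}\n$. We set $E=M\setminus\Om$. Euclidean balls are denoted by $B_r(x)$, with $B_r=B_r(0)$, and $|S|$ is the Lebesgue measure of $S$. The symbol $\|\cdot\|$ stands for the $L^2$ norm of the background metric in use. The Lorentz quasi-norm $\|F\|_{L^{n/2,q}(W,g)}$ is the quasi-norm of the function $\tau\,\vol_g(\{x\in W:|F(x)|>\tau\})^{2/n}$ in $L^q((0,\infty),d\tau/\tau)$.

Let $g=e^{2w}h=\rho^{-2}h$. With all derivatives taken with respect to $h$, we have
\begin{align}
\rho\, Ric_g&=\rho\, Ric_h+(n-2)\n^2\rho+\Big(\De\rho-(n-1)\frac{|\n\rho|^2}{\rho}\Big)h,\label{ric}\\
e^{2w}R_g&=R_h-2(n-1)\De w-(n-1)(n-2)|\n w|^2.\label{scal}
\end{align}
For a vector field $X$ we define
$$
\Q_X(\psi)=\int\big(n|\n\psi|^2+2\psi\langle X,\n\psi\rangle-(n-2)\psi^2|X|^2\big)dV_h.
$$
Let $X=\frac12\n w$, let $\psi$ be Lipschitz with compact support, and put $\varphi=e^{-\frac{n-2}2w}\psi$. Then \eqref{scal} and an integration by parts give
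\begin{align}
\int|\n\varphi|_g^2\,dV_g&=\|\n\psi-(n-2)\psi X\|^2,\label{dir}\\
\int\Big(n|\n\varphi|_g^2+\frac{n-1}4R_g\varphi^2\Big)dV_g&=\Q_X(\psi)+\frac{n-1}4\int R_h\psi^2dV_h.\label{form}
\end{align}

\subsection{Capacity, weights and cut-off functions}
We say that the closed set $E$ has \emph{zero capacity} in an open set $U$ if every function in $C_c^\infty(U)$ is a limit in $W^{1,2}(U)$ of functions in $C_c^\infty(U\setminus E)$. This property is local, does not depend on the metric, and agrees with the usual notion \cite[Theorem 2.43]{HKM}. It implies that $E\cap U$ has measure zero. It also implies that for each compact $K\subset U$ there are Lipschitz functions $\zeta_j$ with compact support in $U\setminus E$ such that
\begin{equation}\label{zeta}
0\leq\zeta_j\leq1,\qquad \zeta_j\to1\ \text{a.e. on }K,\qquad\int_K|\n\zeta_j|^2\to0.
\end{equation}

Suppose that $\rho>0$ a.e. on a ball $B\subset\R^n$ and
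\begin{equation}\label{A2}
\int_B\rho\,dx\int_B\rho^{-1}dx\leq A|B|^2.
\end{equation}
For $S\subset B$ of positive measure we have $|S|^2\leq\int_S\rho^{\pm1}\int_B\rho^{\mp1}$, hence
\begin{equation}\label{doubling}
\int_B\rho^{\pm1}dx\leq A\frac{|B|^2}{|S|^2}\int_S\rho^{\pm1}dx.
\end{equation}

Finally, let $m_1,m_2,\dots$ be positive numbers such that $S_N=\sum_{j=1}^Nm_j^{-1}\to\infty$. Let $\xi_N$ be the continuous function which equals $1$ on $(-\infty,1]$, has slope $-(m_jS_N)^{-1}$ on $(j,j+1)$ for $1\leq j\leq N$, and vanishes on $[N+1,\infty)$. Then
\begin{equation}\label{xi}
\xi_N\to1\ \text{pointwise},\qquad\sum_{j\geq1}m_j\sup_{(j,j+1)}|\xi_N'|^2=\frac1{S_N}\to0.
\end{equation}

\subsection{The Dirac operator}
Let $D=D_h$ be the Dirac operator on the complex spinors of a spin manifold with metric $h$. For a vector field $Y$ we put $D^Y\Psi=D\Psi+Y\cdot\Psi$. We use three standard facts, see \cite[Chapter II, \S5 and \S8]{LM}.
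\begin{itemize}
\item[(D1)] $\|D\Psi\|^2=\|\n\Psi\|^2+\frac14\int R_h|\Psi|^2dV_h$ for smooth compactly supported $\Psi$.
\item[(D2)] If $h$ is complete, then $D$ is essentially self-adjoint on smooth compactly supported spinors.
\item[(D3)] Let $h'=e^{2f}h$ and $Y=\frac12\n f$. Under the isometric identification of the spinor bundles, $D_{h'}(e^{-\frac{n-2}2f}\Psi)=e^{-\frac n2f}D^Y\Psi$.
\end{itemize}

\begin{lem}\label{l:kato}
Let $Y=\frac12\n f$ with $f$ smooth, let $\Psi$ be a smooth compactly supported spinor, and let $\psi=|\Psi|$. Then
$$
\Q_Y(\psi)+\frac{n-1}4\int R_h\psi^2dV_h\leq(n-1)\|D^Y\Psi\|^2+2\|\n\psi-(n-2)\psi Y\|\,\|D^Y\Psi\|.
$$
\end{lem}

\begin{proof}
We compute in the metric $h'=e^{2f}h$, with $\Phi=e^{-\frac{n-2}2f}\Psi$. At a point where $\Phi\neq0$ put $a=|\n|\Phi||$ and $b=|D_{h'}\Phi|$, and choose an orthonormal frame such that $\n|\Phi|=ae_1$. Then
$$
a\leq|\n_{e_1}\Phi|\leq b+\Big((n-1)\sum_{i\geq2}|\n_{e_i}\Phi|^2\Big)^{1/2}.
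$$
Hence $(n-1)|\n\Phi|^2\geq(n-1)a^2+((a-b)^+)^2\geq na^2-2ab$. The same holds a.e. on $\{\Phi=0\}$, where $a=0$. We integrate this inequality, and apply (D1) for $h'$, (D3), \eqref{dir} and \eqref{form}.
\end{proof}

\subsection{Weighted geodesics}
The following computation is well known, see \cite{ShY}.

\begin{lem}\label{l:geo}
Let $0<\ga'<\frac4{n-1}$, let $f$ be smooth, and put $P=\De_gf+\frac1{\ga'}|\n f|_g^2$. Let $c:[-T,T]\to\Om$ be a curve parametrized by $g$-arclength, which minimizes the length in $\hat g=e^{2f}g$ among nearby curves with the same endpoints. Then for every Lipschitz $\xi$ with $\xi(\pm T)=0$,
$$
\int_{-T}^T(\la_g-P)(c(s))\,\xi^2ds\leq C(n,\ga')\int_{-T}^T\xi'^2ds.
$$
\end{lem}

\begin{proof}
Primes denote derivatives along $c$. The second variation formula gives
$$
\int e^{-f}\big((n-1)u'^2-Ric_{\hat g}(c',c')u^2\big)ds\geq0\quad\text{whenever } u(\pm T)=0.
$$
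The geodesic equation reads $\n_{c'}c'=\n f-f'c'$, so $f''=\n^2f(c',c')+|\n f|^2-f'^2$. By the transformation law of the Ricci tensor,
$$
Ric_{\hat g}(c',c')=Ric_g(c',c')-\De_gf-(n-2)f''\geq\la_g-P+\frac{f'^2}{\ga'}-(n-2)f''.
$$
Taking $u=e^{f/2}\xi$ and integrating by parts, we get
$$
\int(\la_g-P)\xi^2\leq\int\Big((n-1)\xi'^2+(3-n)f'\xi\xi'-\Big(\frac1{\ga'}-\frac{n-1}4\Big)f'^2\xi^2\Big).
$$
Since $\frac1{\ga'}>\frac{n-1}4$, Young's inequality completes the proof.
\end{proof}

\section{The singular set has zero capacity}\label{s:cap}

In this section $U\subset M$ is an open set diffeomorphic to a ball, and $W=U\cap\Om$ is nonempty. We assume that $g$ is complete on $\Om$, and that $-\kappa\De_g+R_g$ is nonnegative on $W$ for some $\kappa<\frac{4n}{n-1}$. Let $h$ be any metric on $U$ conformal to $g_0$. On $W$ we write $g=e^{2w}h$ and $X=\frac12\n w$. Norms and integrals refer to $h$.

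\begin{lem}\label{l:coercive}
There are $c\in(0,1]$ and $C$, depending only on $n$ and $\kappa$, such that for every Lipschitz $\psi$ with compact support in $W$,
\begin{align}
c\big(\|\n\psi\|^2+\|\psi X\|^2\big)&\leq\Q_X(\psi)+C\int|R_h|\psi^2,\label{coercive}\\
\|\psi X\|^2&\leq C\|\n\psi\|^2+C\int|R_h|\psi^2.\label{hardy}
\end{align}
\end{lem}

\begin{proof}
Put $\delta=n-\frac{n-1}4\kappa>0$. By the hypothesis, \eqref{dir} and \eqref{form},
$$
I:=\Q_X(\psi)+\frac{n-1}4\int|R_h|\psi^2\geq\delta\|\n\psi-(n-2)\psi X\|^2.
$$
The identity
$$
\Q_X(\psi)+\frac1{n-2}\|\n\psi-(n-2)\psi X\|^2=\Big(n+\frac1{n-2}\Big)\|\n\psi\|^2
$$
now gives $\|\n\psi\|^2\leq CI$, and then also $\|\psi X\|^2\leq CI$. This is \eqref{coercive}. Since $n>2$, \eqref{hardy} follows from $I\geq0$ and Young's inequality.
\end{proof}

Next we truncate $w$ from below. Coercivity is preserved if the truncation is slow enough.

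\begin{lem}\label{l:trunc}
There are $L>0$ and a smooth function $\Theta:\R\to[0,\infty)$ with
$$
\Theta=0\ \text{on }(-\infty,0],\qquad0\leq\Theta'\leq1,\qquad\Theta(\tau)\geq\tau-L,
$$
such that the following holds. Let $f_j=\Theta(w-j)$ and $Y_j=\frac12\n f_j$. For each compact $K\subset U$ there is $C_K$, independent of $j$, such that
\begin{equation}\label{elliptic}
\|\n\Psi\|\leq C_K\big(\|D^{Y_j}\Psi\|+\|\Psi\|\big)
\end{equation}
for all smooth spinors $\Psi$ with compact support in $K\cap W$.
\end{lem}

\begin{proof}
Given $\ep\in(0,1)$, choose $L$ and a smooth function $\alpha:\R\to[0,\frac\pi2]$ with $|\alpha'|\leq\ep$, $\alpha=0$ on $(-\infty,0]$ and $\alpha=\frac\pi2$ on $[L,\infty)$. Let $\Theta(\tau)=\int_0^\tau\sin^2\alpha$. Below, $\alpha$ and $\alpha'$ are evaluated at $w-j$, so that $Y_j=X\sin^2\alpha$.

Put $\psi=|\Psi|$, $\psi_1=\psi\sin\alpha$ and $\psi_2=\psi\cos\alpha$. Then $\psi_1^2|X|^2\geq\psi^2|Y_j|^2$, and
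\begin{align*}
|\n\psi_1|^2+|\n\psi_2|^2&=|\n\psi|^2+4\alpha'^2\psi^2|X|^2,\\
2\psi_1\langle X,\n\psi_1\rangle&=2\psi\langle Y_j,\n\psi\rangle+2\alpha'\sin(2\alpha)\psi^2|X|^2.
\end{align*}
Applying \eqref{coercive} to $\psi_1$, we obtain
$$
\Q_{Y_j}(\psi)+(4n+2)\ep\|\psi X\|^2\geq\Q_X(\psi_1)+n\|\n\psi_2\|^2\geq c\|\n\psi\|^2-C_K\|\psi\|^2.
$$
By \eqref{hardy} we can fix $\ep=\ep(n,\kappa)$ so small that
$$
\Q_{Y_j}(\psi)\geq\frac c2\|\n\psi\|^2-C_K\|\psi\|^2.
$$
We insert this into Lemma \ref{l:kato}. Using $|Y_j|\leq|X|$, \eqref{hardy} and Young's inequality, we get
$$
\|\n\psi\|+\|\psi X\|\leq C_K\big(\|D^{Y_j}\Psi\|+\|\Psi\|\big).
$$
Since $\|D\Psi\|\leq\|D^{Y_j}\Psi\|+\|\psi X\|$, \eqref{elliptic} follows from (D1).
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{p:cap}
$E$ has zero capacity in $U$.
\end{prop}

\begin{proof}
Choose $h$ to be complete on $U$, and let $D$ also denote the self-adjoint closure of its Dirac operator on $L^2(U)$. We regard $L^2(W)$ and $W_0^{1,2}(W)$ as closed subspaces of $L^2(U)$ and $W^{1,2}(U)$, by extension by zero.

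\medskip
\noindent\emph{Step 1: If $\eta\in L^2(W)$ and $\chi\in C_c^\infty(U)$, then $\chi(D\pm i)^{-1}\eta\in W_0^{1,2}(W)$.}
The metric $h_j=e^{2f_j}h$ on $W$ satisfies $h_j\geq h$ and $h_j\geq e^{-2(j+L)}g$. A curve of finite $h_j$-length therefore converges both in $U$ and in $\Om$. Thus $h_j$ is complete on each component of $W$. By (D2), $D_{h_j}\pm i$ maps the smooth spinors with compact support in $W$ onto a dense subspace of $L^2(W,h_j)$. In view of (D3), there are smooth $\Psi_j$ with compact support in $W$ such that
$$
\eta_j:=D^{Y_j}\Psi_j\pm ie^{f_j}\Psi_j\to\eta\quad\text{in }L^2(W,h).
$$
The symmetry of $D_{h_j}$ gives
$$
\|\eta_j\|^2=\|D^{Y_j}\Psi_j\|^2+\|e^{f_j}\Psi_j\|^2\geq\|D^{Y_j}\Psi_j\|^2+\|\Psi_j\|^2.
$$
After passing to a subsequence, $\Psi_j$ converges weakly in $L^2(W)$ to some $\Psi$. Since $D^{Y_j}(\chi\Psi_j)=\chi D^{Y_j}\Psi_j+\n\chi\cdot\Psi_j$, \eqref{elliptic} shows that $\chi\Psi_j$ is bounded in $W^{1,2}$. Hence $\chi\Psi\in W_0^{1,2}(W)$ for every $\chi\in C_c^\infty(U)$.

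On a given compact subset of $W$ we have $f_j=0$ for large $j$, so $(D\pm i)\Psi=\eta$ on $W$. Moreover, $\Psi\in W^{1,2}_{loc}(U)$ vanishes a.e. on $E\cap U$, and therefore so does $\n\Psi$. Thus $(D\pm i)\Psi=\eta$ on all of $U$, and (D2) yields $\Psi=(D\pm i)^{-1}\eta$.

\medskip
\noindent\emph{Step 2: Conclusion.}
By Step 1, $L^2(W)$ is invariant under $(D+i)^{-1}$ and under its adjoint $(D-i)^{-1}$. So $(D+i)^{-1}$ commutes with multiplication by the characteristic function $\one_W$. Let $\sigma$ be a smooth unit spinor on $U$, and let $\chi\in C_c^\infty(U)$. Then
$$
\one_W\chi\sigma=(D+i)^{-1}\big(\one_W(D+i)(\chi\sigma)\big).
$$
The left side has compact support in $U$, so it lies in $W_0^{1,2}(W)$ by Step 1. Taking the inner product with $\sigma$, we find $\one_W\chi\in W_0^{1,2}(W)$. In particular $\one_W\in W^{1,2}_{loc}(U)$. A Sobolev function with only two values has zero gradient. As $U$ is connected and $W\neq\emptyset$, we get $\one_W=1$ a.e. Hence $\chi\in W_0^{1,2}(W)$.
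\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{capacity}]
By Proposition \ref{p:cap}, each point of $\p\Om$ has a neighborhood in which $E$ has zero capacity, and thus zero measure. This neighborhood lies in $\overline\Om$. So $\overline\Om$ is open and closed, which means that $E=\p\Om$. The theorem follows.
\end{proof}

\section{A blow-up sequence converges to a cylinder}\label{s:blow}

Throughout this section we assume the hypotheses of Theorem \ref{main}. Increasing $\ga$ if necessary, we take $\ga>0$. Fix $p\in\p\Om$ and use normal coordinates of $g_0$ centered at $p$. After multiplying $g_0$ by a large constant, we may assume that these coordinates are defined near $\overline{B}_4$, that
$$
\tfrac12g_{euc}\leq g_0\leq2g_{euc}\quad\text{and}\quad|R_{g_0}|\leq1\quad\text{on }B_4,
$$
and that $-\ga\De_g+\la_g$ is nonnegative on $B_4\cap\Om$. Since $R_g\geq n\la_g$, Section \ref{s:cap} applies with $U=B_4$ and $\kappa=n\ga$. In particular, $E$ has zero capacity in $B_4$. We write $g=e^{2w}g_0=\rho^{-2}g_0$, so that $w$ and $\rho$ are defined a.e. on $B_4$.

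\begin{lem}\label{l:A2}
We have $\sqrt\rho\in W^{1,2}(B_1)$. There is a constant $A$ such that every ball $B=B_r(x)\subset B_1$ satisfies \eqref{A2} and
\begin{equation}\label{cacc}
\int_B|\n\sqrt\rho|^2dx\leq\frac A{r^2}\int_B\rho\,dx.
\end{equation}
\end{lem}

\begin{proof}
We use Lemma \ref{l:coercive} with $h=g_0$. Because $E$ has zero capacity, \eqref{hardy} extends by density to all $\psi\in W_0^{1,2}(B_4)$, and then so does \eqref{coercive}. Taking cut-off functions in \eqref{hardy}, we get
$$
\int_{B_2\cap B_\tau(y)}|\n w|^2dx\leq C\tau^{n-2}\quad\text{for all }y\in\R^n,\ \tau>0.
$$
Let $w_k=\max\{-k,\min\{w,k\}\}$. By \eqref{zeta}, $\zeta_jw_k$ converges in $W^{1,2}(B_2)$. Hence $w_k\in W^{1,2}(B_2)$ and $\n w_k=\one_{\{|w|<k\}}\n w$. Let $c_k$ be the mean of $w_k$ over $2B\subset B_2$. The John--Nirenberg inequality \cite[Theorem 7.21]{GT} gives $\beta_0>0$ and $C$, independent of $k$ and $B$, such that
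\begin{equation}\label{JN}
\int_{2B}e^{\beta_0|w_k-c_k|}dx\leq C|B|.
\end{equation}

Let $\beta\in[-1,\frac{n-2}n]$, $u=e^{\beta(w_k-c_k)/2}$, $\chi\in C_c^\infty(2B)$ and $\psi=\chi u$. Then $\n\psi=\theta\psi X+u\n\chi$ with $\theta=\beta\one_{\{|w|<k\}}$, and the integrand of $\Q_X(\psi)$ equals
$$
(\theta+1)(n\theta-n+2)\psi^2|X|^2+2(n\theta+1)u\psi\langle X,\n\chi\rangle+nu^2|\n\chi|^2.
$$
The first term is nonpositive. So \eqref{coercive} and Young's inequality yield
\begin{equation}\label{moser}
\int|\n(\chi u)|^2dx\leq C\int u^2(|\n\chi|^2+\chi^2)dx.
\end{equation}
By \eqref{moser} and the Sobolev inequality, a bound for the mean of $e^{\beta(w_k-c_k)}$ on a ball gives such a bound with exponent $\frac n{n-2}\beta$ on a smaller concentric ball. We start from \eqref{JN} with $\beta=\pm(\frac{n-2}n)^l$, where $l\geq1$ is fixed so that $|\beta|\leq\beta_0$. After $l$ steps we reach
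$$
\int_{\frac32B}e^{\pm(w_k-c_k)}dx\leq C|B|.
$$
We multiply these two inequalities and let $k\to\infty$. Fatou's lemma gives \eqref{A2} on $\frac32B$, and hence on $B$. Finally, take $\beta=-1$ in \eqref{moser}, with $\chi=1$ on $B$ and $\chi$ supported in $\frac32B$. Since $e^{-w_k}\leq1+\rho$, we may let $k\to\infty$. Together with \eqref{doubling}, this gives $\sqrt\rho\in W^{1,2}(B)$ and \eqref{cacc}.
\end{proof}

So far only the scalar curvature has been used. The Ricci curvature enters through the next lemma.

\begin{lem}\label{l:ricci}
Let $V\subset B_1$ be open, let $\omega$ be a smooth positive function on $V$, and let $\nu$ be a smooth unit vector field for $h=\omega^{-2}g_0$. Put
$$
v=\sqrt{\rho/\omega},\qquad\E=|\n\nu|^2+|Ric_h(\nu,\nu)|,
$$
where derivatives and norms refer to $h$. Then every Lipschitz $\chi$ with compact support in $V$ satisfies
\begin{equation}\label{key}
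\int\chi^2|\n v|^2dV_h\leq C(n,\ga)\int v^2\big(|\n\chi|^2+\E\chi^2\big)dV_h.
\end{equation}
\end{lem}

\begin{proof}
First let $\chi$ have compact support in $V\cap\Om$. We have $g=v^{-4}h$, so $\la_g\leq v^4Ric_g(\nu,\nu)$. Testing the hypothesis with $\varphi=\chi v^{n-1}$ gives
$$
0\leq\int\Big(\ga|v\n\chi+(n-1)\chi\n v|^2+\chi^2v^2Ric_g(\nu,\nu)\Big)dV_h.
$$
By \eqref{ric},
$$
v^2Ric_g(\nu,\nu)=v^2Ric_h(\nu,\nu)+(n-2)\n^2(v^2)(\nu,\nu)+\De(v^2)-4(n-1)|\n v|^2.
$$
Integrating the two second order terms by parts, we obtain
\begin{multline*}
(n-1)\big(4-(n-1)\ga\big)\int\chi^2|\n v|^2
\leq C\int|\chi|\,v|\n v|\big(|\n\chi|+|\chi||\n\nu|\big)\\
+\int v^2\big(\ga|\n\chi|^2+\chi^2|Ric_h(\nu,\nu)|\big).
\end{multline*}
The coefficient on the left is positive, so \eqref{key} follows from Young's inequality.

For general $\chi$ we apply this to $\chi_{j,k}=\chi\zeta_j\min\{1,k/v\}$, with $\zeta_j$ as in \eqref{zeta}. We have
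$$
v^2|\n\chi_{j,k}|^2\leq3\big(v^2|\n\chi|^2+k^2\chi^2|\n\zeta_j|^2+\chi^2\one_{\{v>k\}}|\n v|^2\big),
$$
and $v\in W^{1,2}_{loc}(V)$ by Lemma \ref{l:A2}. It remains to let $j\to\infty$ and then $k\to\infty$.
\end{proof}

Completeness does not pass to a weak limit. We replace it by a decay estimate which does. Define
$$
m(a,r)=r^{-n-1}\int_{B_r(a)}\rho\,dx.
$$

\begin{lem}\label{l:decay}
There are $r_0>0$ and $C$ such that for all $a\in E\cap B_{1/2}$ and $0<r\leq r'\leq r_0$,
$$
m(a,r)\leq C\Big(1+\log\frac{r'}r\Big)m(a,r').
$$
\end{lem}

\begin{proof}
Let $d$ be the $g_0$-distance from $a$ and $s=\log(r'/d)$. For small $r_0$ we can use Lemma \ref{l:ricci} with $V=\{0<d<2r'\}$, $\omega=d$ and $\nu=\p_s$. In geodesic polar coordinates $h=ds^2+h_s$. Here $h_s-g_{\Sp^{n-1}}$ and its first two $s$-derivatives are $O(d^2)$, uniformly in $a$. Thus $h$ is uniformly equivalent to the standard cylinder, and
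\begin{equation}\label{error}
\E\leq Cr_0^2e^{-2s}.
\end{equation}
For $j\geq0$ let $Z_j=\{j<s<j+1\}$ and $m_j=\int_{Z_j}v^2dV_h$. By \eqref{A2} and \eqref{doubling},
\begin{equation}\label{mj}
C^{-1}m_j\leq m(a,e^{-j}r')\leq Cm_j,\qquad\int_{Z_j}v^{-2}dV_h\leq\frac C{m_j}.
\end{equation}

The set of $\theta\in\Sp^{n-1}$ for which the half-line $(0,\infty)\times\{\theta\}$ meets $\Om$ is open and nonempty. Such a half-line tends to $a\notin\Om$, so its part in $\Om$ has infinite $g$-length. This length is $\int v^{-2}ds$. By Fubini's theorem and \eqref{mj}, we conclude that $\sum_jm_j^{-1}=\infty$.

Let $\xi_N$ be as in \eqref{xi}, and put $\chi=\min\{s^+,1\}\xi_N(s)$. Since $\chi v$ vanishes for $s\leq0$, the Cauchy--Schwarz inequality along the half-lines gives
\begin{equation}\label{line}
\int_{Z_j}(\chi v)^2dV_h\leq C(j+1)\int|\n(\chi v)|^2dV_h.
\end{equation}
From \eqref{key}, \eqref{error} and \eqref{line} we get
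$$
\int|\n(\chi v)|^2dV_h\leq C\Big(m_0+\frac1{S_N}\Big)+Cr_0^2\sum_{j\geq0}(j+1)e^{-2j}\int|\n(\chi v)|^2dV_h.
$$
The last term is absorbed if $r_0$ is small. Using \eqref{line} again and letting $N\to\infty$, we find $m_j\leq C(j+1)m_0$. By \eqref{mj}, this proves the lemma.
\end{proof}

We come to the main result of this section.

\begin{prop}\label{p:sphere}
There are arbitrarily small $r>0$ such that $\p B_r\subset\Om$.
\end{prop}

\begin{proof}
Suppose that every small sphere $\p B_r$ meets $E$. Then there are $r_k\to0$ and points $a_k^i\in\R^n$, $i=1,2,3$, with $|a_k^i|=i$ and $r_ka_k^i\in E$. We may assume that $a_k^i\to a^i$. Put
$$
g_k=(g_0)_{lm}(r_kx)dx^l\otimes dx^m,\qquad\rho_k(x)=c_k\rho(r_kx),
$$
where $c_k$ is chosen so that $\int_{B_1}\rho_kdx=1$. Then $g_k\to g_{euc}$ smoothly on compact sets.

\medskip
\noindent\emph{Step 1: The limit.}
By Lemma \ref{l:A2} and \eqref{doubling}, $\sqrt{\rho_k}$ is bounded in $W^{1,2}$ on each fixed ball, and the integral of $\rho_k$ over each fixed ball is bounded away from zero. Along a subsequence, $\sqrt{\rho_k}$ converges to some $\sqrt{\rho_\infty}$ weakly in $W^{1,2}_{loc}(\R^n)$, strongly in $L^2_{loc}(\R^n)$, and a.e. By Fatou's lemma, $\rho_\infty$ is positive a.e. and satisfies \eqref{A2} on all balls of $\R^n$. Lemma \ref{l:decay} with $r'=r_k$ gives
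\begin{equation}\label{near}
\int_{B_r(a^i)}\rho_\infty dx\leq Cr^{n+1}\Big(1+\log\frac1r\Big),\qquad0<r\leq1.
\end{equation}
By \eqref{doubling}, $\int_{B_{2\Lambda}}\rho_\infty^{-1}\leq C\int_{B_{2\Lambda}\setminus B_\Lambda}\rho_\infty^{-1}$ for all $\Lambda>0$. So $\rho_\infty^{-1}$ is not integrable on $\R^n$, and \eqref{A2} implies
\begin{equation}\label{far}
\Lambda^{-2n}\int_{B_\Lambda}\rho_\infty dx\to0\quad\text{as }\Lambda\to\infty.
\end{equation}

\medskip
\noindent\emph{Step 2: If $a$, $b$ are any two of the points $a^i$, then $\rho_\infty=c|x-a||x-b|$ for some $c>0$.}
Let
$$
\omega=\frac{|x-a||x-b|}{|a-b|},\qquad y=\frac{x-b}{|x-b|^2}-\frac{a-b}{|a-b|^2}.
$$
Then $\omega^{-2}|dx|^2=|y|^{-2}|dy|^2$ is the metric of the standard cylinder. So it has a parallel unit vector field $\nu$ on $\R^n\setminus\{a,b\}$, and its Ricci curvature vanishes in the direction $\nu$. We apply Lemma \ref{l:ricci}, in the rescaled coordinates, to $h_k=\omega^{-2}g_k$ and $\nu/|\nu|_{h_k}$. The corresponding functions $\E$ tend to zero locally uniformly on $\R^n\setminus\{a,b\}$. By lower semicontinuity, $v=\sqrt{\rho_\infty/\omega}$ satisfies, in Euclidean terms,
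\begin{equation}\label{limit}
\int\chi^2|\n v|^2\omega^{2-n}dx\leq C\int\rho_\infty\omega^{1-n}|\n\chi|^2dx
\end{equation}
for all Lipschitz $\chi$ with compact support in $\R^n\setminus\{a,b\}$.

Let $\xi_N$ be as in \eqref{xi} with $m_j=j+1$, and take
$$
\chi=\xi_N\Big(\log\frac1{|x-a|}\Big)\,\xi_N\Big(\log\frac1{|x-b|}\Big)\,\min\Big\{1,\Big(2-\frac{|x|}N\Big)^+\Big\}.
$$
Note that $|a-b|\geq1$. By \eqref{near}, for large $N$ the right side of \eqref{limit} is at most
$$
\frac C{S_N}+CN^{-2n}\int_{B_{2N}}\rho_\infty dx,
$$
which tends to zero by \eqref{far}. Since $\chi\to1$ pointwise on $\R^n\setminus\{a,b\}$, the function $v$ is constant.

\medskip
Applying Step 2 to the pairs $(a^1,a^2)$ and $(a^1,a^3)$, we get $a^2=a^3$. This is impossible, because $|a^i|=i$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Theorem \ref{capacity} applies with $\kappa=n\ga$, so $E=\p\Om$. Fix $p\in E$ and use the coordinates of Section \ref{s:blow}. By Proposition \ref{p:sphere} there are $0<r_1<r<r_2<1$ such that the shell $\{r_1\leq|x|\leq r_2\}$ lies in $\Om$. It suffices to show that $E\cap B_r$ is finite. Set
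$$
W=B_{r_2}\cap\Om,\qquad N=\overline B_r\cap\Om,\qquad\Sigma=\p B_r,\qquad\Sigma_1=\p B_{r_1}.
$$
The sets $W$ and $N$ are connected, because $\Om$ and the shell are connected.

\medskip
\noindent\emph{Step 1: Choice of a weight.}
Fix $\ga'\in(\ga,\frac4{n-1})$. Each compact $K\subset W$ lies in a relatively compact smooth subdomain of $\Om$ which also contains a nonempty open set disjoint from $W$. The Poincar\'e inequality on this subdomain gives $\int_K\varphi^2dV_g\leq C_K\int|\n\varphi|^2_gdV_g$ for $\varphi\in C_c^\infty(W)$. Summing over an exhaustion of $W$ with small coefficients, we find a continuous $\mu>0$ on $W$ with
$$
\int\mu\varphi^2dV_g\leq(\ga'-\ga)\int|\n\varphi|_g^2dV_g,\qquad\varphi\in C_c^\infty(W).
$$
Choose a smooth function $P$ with $\la_g-\mu<P<\la_g$. Then $-\ga'\De_g+P$ is nonnegative on $W$. A nonnegative Schr\"odinger operator on a connected noncompact manifold has a positive solution (\cite[Theorem 1]{FCS}; the proof by exhaustion does not use completeness). So there is a smooth $\phi>0$ on $W$ with $\ga'\De_g\phi=P\phi$. The function $f=\ga'\log\phi$ satisfies $\De_gf+\frac1{\ga'}|\n f|_g^2=P$. We put $\hat g=e^{2f}g$.

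\medskip
\noindent\emph{Step 2: Long minimizing geodesics.}
Let $\ell>0$ be the $\hat g$-distance in $N$ between $\Sigma$ and $\Sigma_1$. Cover $\Sigma_1$ by finitely many sets, say $m$, of diameter less than $\ell$ in $(\Sigma_1,\hat g)$. Suppose that $E\cap B_r$ contains $m+1$ distinct points $p_0,\dots,p_m$. By Proposition \ref{p:sphere}, applied at each $p_i$, there are open $g_0$-balls $U_i\ni p_i$ with disjoint closures in $B_{r_1}$ and with $\p U_i\subset\Om$.

The sets $N_k=\{x\in N:d_g(x,\Sigma)\leq k\}$ are compact, since $g$ is complete. Fix $k_0$ such that $N_{k_0}$ contains $\Sigma_1$ and all $\p U_i$, and let $k\geq k_0+2$. The metric $\hat g$ may be incomplete. We therefore choose a metric $\hat g_k\geq\hat g$ on $N$ which equals $\hat g$ near $N_k$ and is at least $g$ outside a compact set. With the distance $d_k$ of $\hat g_k$, $N$ is a complete locally compact length space, so shortest paths exist.

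Choose $x_i\in(U_i\cap\Om)\setminus N_k$. A shortest path from $x_i$ to $\Sigma$ meets $\Sigma_1$ at some point $y_i$, and
$$
d_k(x_i,y_i)\leq d_k(x_i,\Sigma)-\ell.
$$
There are $i\neq j$ such that $y_i$ and $y_j$ lie in the same set of the cover. Then $d_k(y_i,y_j)<\ell$, hence
$$
d_k(x_i,x_j)<d_k(x_i,\Sigma)+d_k(x_j,\Sigma).
$$
Thus a shortest path $c$ from $x_i$ to $x_j$ does not meet $\Sigma=\p N$, and it is a smooth $\hat g_k$-geodesic. It crosses $\p U_i$. We parametrize it by $g$-arclength so that $c(0)\in\p U_i\subset N_{k_0}$. Its endpoints lie outside $N_k$, so $c$ is defined on $[-T,T]$ for $T=k-k_0$. Moreover, $c([-T,T])$ lies in $N_k$, near which $\hat g_k=\hat g$.

Now Lemma \ref{l:geo} with $\xi=1-|s|/T$ gives
$$
0<\frac12\min_{N_{k_0+1}}(\la_g-P)\leq\frac{2C(n,\ga')}{k-k_0}.
$$
This fails for large $k$. Hence $E\cap B_r$ has at most $m$ points.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{integral}]
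Put $F=(\la_g-tR_g)^-$, and let $U$ be a small ball centered at $p\in\p\Om$. Under \eqref{pinch}, dominated convergence shows that $\|F\|_{L^{n/2,q}(U\cap\Om,g)}$ tends to zero as $U$ shrinks to $p$. The same then holds for the $L^{n/2,\infty}$ quasi-norm. So it suffices to prove the second assertion, and we assume that $\|F\|_{L^{n/2,\infty}(U\cap\Om,g)}\leq\ep$.

From $R_g\geq n\la_g\geq ntR_g-nF$ we get $R_g^-\leq\frac{nF}{1-nt}$. Therefore
\begin{equation}\label{lower}
\la_g\geq tR_g^+-\frac F{1-nt}.
\end{equation}
For Lipschitz $\varphi$ with compact support in $U\cap\Om$ put $J(\varphi)=\int(|\n\varphi|_g^2+R_g^+\varphi^2)dV_g$. If $U$ is small, then
$$
\Big(\int|\varphi|^{\frac{2n}{n-2}}dV_g\Big)^{\frac{n-2}n}\leq C(n)\int\Big(|\n\varphi|_g^2+\frac{n-2}{4(n-1)}R_g\varphi^2\Big)dV_g\leq C(n)J(\varphi).
$$
Indeed, the first inequality is conformally invariant, and for $g_0$ it follows from the Euclidean Sobolev inequality.

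We now use Maz'ya's truncation argument \cite{Ma}. For $j\in\mathbb Z$ let
$$
\varphi_j=\min\{(|\varphi|-2^j)^+,2^j\},\qquad G_j=\{|\varphi|>2^{j+1}\}.
$$
We have $\sum_j\varphi_j=|\varphi|$ and $\sum_j|\n\varphi_j|^2=|\n\varphi|^2$ a.e., so $\sum_jJ(\varphi_j)\leq J(\varphi)$. The Sobolev inequality above gives $4^j\vol_g(G_j)^{\frac{n-2}n}\leq C(n)J(\varphi_j)$, and the bound on $F$ gives $\int_{G_j}FdV_g\leq\frac n{n-2}\ep\vol_g(G_j)^{\frac{n-2}n}$. Hence
$$
\int F\varphi^2dV_g\leq16\sum_j4^j\int_{G_j}FdV_g\leq C'(n)\ep J(\varphi).
$$
Take $\ep=t(1-nt)/C'(n)$. By \eqref{lower},
$$
\int(t|\n\varphi|_g^2+\la_g\varphi^2)dV_g\geq tJ(\varphi)-\frac1{1-nt}\int F\varphi^2dV_g\geq0.
$$
Since $t<\frac4{n-1}$, Theorem \ref{main} applies with $\ga=t$.
\end{proof}

We finish with the examples announced in the introduction.

\begin{exa}\label{e:hyp}
Let $\Om$ be a relatively compact domain with smooth nonempty boundary in any $(M,g_0)$. Let $d$ be the distance from $\p\Om$, and let $g$ be a conformal metric equal to $d^{-2}g_0$ near $\p\Om$. Then $g$ is complete, $\la_g\geq-(n-1)-Cd$ by \eqref{ric}, and
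$$
\De_gd^\alpha=\alpha(\alpha-n+1)d^\alpha+O(d^{\alpha+1}).
$$
Near $\p\Om$ the function $\phi=d^{\frac{n-1}2}-d^{\frac n2}$ is positive and satisfies
$$
-\frac4{n-1}\De_g\phi+\la_g\phi\geq\frac1{n-1}d^{\frac n2}-Cd^{\frac{n+1}2}>0.
$$
So $-\frac4{n-1}\De_g+\la_g$ is nonnegative outside a compact set, and the same is then true of $-\frac{4n}{n-1}\De_g+R_g$. Thus Theorems \ref{main} and \ref{capacity} fail at the endpoints.

For the hyperbolic metric on a ball we have $\la_g-tR_g=(n-1)(nt-1)$. Hence Corollary \ref{integral} fails for $t\geq\frac1n$.
\end{exa}

\begin{exa}\label{e:neck}
This is a variant of the neck construction in \cite{Ga,MQ}. Fix a smooth $\sigma:\R\to[-1,1]$ which equals $-1$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $L\geq1$ put
$$
u(s)=\int_0^s\sigma(\tau/L)d\tau,\qquad g_L=e^{2u(\log|x|)}|x|^{-2}g_{euc}.
$$
Then $g_L\geq g_{euc}$, with equality outside $B_1$. Near $0$, $g_L$ is a multiple of the flat metric $|x|^{-4}g_{euc}$. Its Ricci eigenvalues are
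$$
-(n-1)u''e^{-2u}\quad\text{and}\quad\big((n-2)(1-u'^2)-u''\big)e^{-2u},
$$
so $\int(\la_{g_L}^-)^{\frac n2}dV_{g_L}\leq CL^{1-\frac n2}$. For each $j\geq1$ we replace the ball $B_{2^{-j}}(3je_1)$ of $\R^n$ by a copy of $(B_1\setminus\{0\},4^{-j}g_{L_j})$. This gives a complete conformal metric $g$ on a domain of $\Sp^n$ with infinite complement.

If $L_j=2^j$, then $\la_g^-\in L^{\frac n2}$. For $t\leq0$ we have $\la_g-tR_g\geq(1-nt)\la_g$, so Corollary \ref{integral} fails for all $t\leq0$.

If $L_j=1$, then the curvature of the $j$-th piece is at most $C4^j$ and is supported in a set of volume at most $C2^{-jn}$. So $Ric_g\in L^{\frac n2,\infty}$, and $q=\infty$ cannot be allowed in \eqref{pinch}.
\end{exa}

\begin{exa}\label{e:cone}
Let $g=|x|^{-2-2\beta}g_{euc}$ near a puncture at $0$. For $0\leq\beta\leq1$ we have $Ric_g\geq0$, and $\beta=0$ is the cylinder. For $\beta>1$ the end is the cone $dr^2+\beta^2r^2g_{\Sp^{n-1}}$, and
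$$
\la_g=-(n-2)(1-\beta^{-2})r^{-2}\notin L^{\frac n2}.
$$
Hardy's inequality holds on this cone with constant $\frac{(n-2)^2}4$. Thus the hypothesis of Theorem \ref{main} is satisfied near the puncture for all $0\leq\beta<\sqrt{n-1}$, whereas Theorem \ref{t:cl} covers only $\beta=1$.
\end{exa}

\end{document}
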